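\documentclass[envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\val}{\mathsf{val}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\unf}{\mathsf{unf}}
\newcommand{\Ptime}{\textsc{ptime}}
\newcommand{\PSPACE}{\textsc{pspace}}
\newcommand{\EXPTIME}{\textsc{exptime}}
\newcommand{\EXPSPACE}{\textsc{expspace}}
\newcommand{\CeqP}{\ensuremath{\mathsf{C}_{=}\mathsf{P}}}

\begin{document}
\pagestyle{plain}
\title{Isomorphism of Higher-Order Compressed Trees and Hierarchical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A straight-line tree grammar of order $k$ is a recursion-free, simply typed
program that produces a single tree. The grammars of order $0$ are dags, and
those of order $1$ are the non-linear straight-line context-free tree (ST)
grammars. We prove that for every $k\ge 1$, isomorphism of unordered trees given
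by grammars of order $k$ is complete for $(k-1)$-\EXPSPACE. The same holds for
unrooted trees and for bisimilarity. In particular, all three problems are
\PSPACE-complete for ST grammars, which closes a gap left by Lohrey, Maneth and
Peternek. We also study the second problem they posed, isomorphism of
hierarchically defined graphs. It is \PSPACE-complete if several pins of a cell
may be attached to the same node. If this is forbidden, it is still hard for the
exact counting class \CeqP, and hence lies outside the polynomial hierarchy
unless that hierarchy collapses.
\end{abstract}

\section{Introduction}

Few isomorphism problems are as well understood as the one for unordered trees.
It can be solved in linear time~\cite{AHU74} and in logarithmic
space~\cite{Lin92}, and matching hardness results are known~\cite{JKMT03}. It
also stays tractable under the usual forms of tree compression. It is
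\Ptime-complete for trees given by dags~\cite{LM13}. Lohrey, Maneth and
Peternek~\cite{LMP15} extended this to \emph{linear} straight-line context-free
tree grammars, and Gasc\'on et al.~\cite{GLMRS18} to straight-line programs for
unranked forests.

Less is known once a grammar may copy its parameters. For such grammars, called
ST grammars, \cite{LMP15} places isomorphism and bisimilarity between \PSPACE{}
and \EXPTIME. The same bounds were obtained earlier for bisimilarity of
hierarchical systems~\cite{BGS12}. The paper~\cite{LMP15} ends with two
questions. What is the exact complexity of isomorphism for ST grammars? And what
can be said about isomorphism of graphs that are given by hierarchical
definitions~\cite{LW92}?

Dags and ST grammars are the two lowest levels of an infinite hierarchy. In a
grammar of order $2$, parameters range over functions from trees to trees. In a
grammar of order $3$ they range over operators on such functions, and so on.
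Every level permits one more exponential of compression. Kobayashi et
al.~\cite{KMSY12} proposed higher-order programs of this kind as a general format
for compressed data. In this paper we determine the complexity of tree
isomorphism on every level, and we address both questions from~\cite{LMP15}. We
prove that
\begin{itemize}
\item for every $k\ge1$, isomorphism of (rooted or unrooted) unordered trees given
by grammars of order $k$ is $(k-1)$-\EXPSPACE-complete, and so is bisimilarity
(here $0$-\EXPSPACE{} is \PSPACE), and
\item isomorphism of hierarchically defined graphs is \PSPACE-complete if pins may
be identified, and is \CeqP-hard and in \PSPACE{} if they may not.
\end{itemize}
It was observed in~\cite{LMP15} that isomorphism behaves much like the membership
problem for tree automata. Our first result shows that this analogy breaks down at
higher orders. By Terui's bounds for the simply typed
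$\lambda$-calculus~\cite{Ter12}, a fixed tree automaton can be evaluated in
$r$-\EXPTIME{} on grammars of order $2r$, and in $r$-\EXPSPACE{} on grammars of
order $2r+1$. Thus the tower of exponentials for isomorphism grows twice as fast.

For the upper bound we reduce the order to $1$ and evaluate the grammar to a large
dag, in which only few nodes are referenced across any cut. We split this dag into
three parts and guess, for each referenced node, an equivalent node in each part.
Every guess concerns only two of the parts, and it can be verified inside their
union once the outgoing edges have been redirected according to the guesses. This
yields a recursion of logarithmic depth. For the lower bound we represent a
predicate on numbers by a pair of tree functions, using the Boolean gadgets
from~\cite{JKMT03} that also appear in~\cite{LMP15}. An argument of such a
predicate is a tree and can hold a whole configuration of a Turing machine.
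Therefore Savitch's recursion~\cite{Sav70} becomes an operator of order only $2$.
All higher orders are spent on iterating it, by the technique of Church numerals
familiar from~\cite{Sta79,Mai92}.

For hierarchical graphs, the upper bound follows quickly from a definability
theorem of Grohe and Verbitsky~\cite{GV06}. The \CeqP-hardness proof encodes an
identity in the integer group ring of a permutation group.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The
class $k$-\EXPSPACE{} consists of the problems that are decidable in space
$\exp_k(n^{O(1)})$. Hardness refers to polynomial time many-one reductions.

Trees are finite and node-labelled, and we write them as terms. The trees
$\sigma(s_1,\dots,s_m)$ and $\tau(t_1,\dots,t_n)$ are \emph{isomorphic} (as rooted
unordered trees) if $\sigma=\tau$ and there is a bijection
$M\subseteq[m]\times[n]$ such that $s_i$ and $t_j$ are isomorphic for all
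$(i,j)\in M$. \emph{Bisimilarity} is defined in the same way, except that $M$ may
be any relation whose projections are $[m]$ and $[n]$. In both cases we call $M$ a
\emph{matching}. Throughout the paper, $\equiv$ denotes either of these two
equivalences. Equivalent trees have the same height. Two trees are
\emph{isomorphic as unrooted trees} if the underlying undirected node-labelled
graphs are isomorphic.

\medskip\noindent
{\bf Grammars.}\quad
Types are built from the base type $o$ of trees with the constructor $\to$. We set
$\ord(o)=0$ and $\ord(\alpha\to\beta)=\max\{\ord(\alpha)+1,\ord(\beta)\}$. A
terminal symbol of rank $r$ has type $o^r\to o$, which abbreviates
$o\to\dots\to o\to o$. \emph{Terms} are built from typed terminals, nonterminals
and variables by well-typed application.

A (straight-line) \emph{grammar} $G$ is a list $F_1,\dots,F_\ell$ of typed
nonterminals, where $F_1$ has type $o$, together with exactly one rule
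\[
F_i\,x_1\cdots x_a\to t
\]
for every $i$. Both sides have type $o$, and $t$ is a term over the terminals, the
distinct variables $x_1,\dots,x_a$, and $F_{i+1},\dots,F_\ell$. If we read $F_i$ as
an abbreviation for $\lambda x_1\cdots x_a.t$, then the normal form of $F_1$ is a
tree $\val(G)$. The grammar has \emph{order $k$} if the types of all nonterminals
have order at most $k$. Its \emph{size} is the total length of its rules and
types. The grammars of order $1$ are the ST grammars of~\cite{LMP15}. Our main
result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge1$. For given grammars $G_1,G_2$ of order $k$, each of the following
questions is $(k-1)$-\EXPSPACE-complete:
\begin{enumerate}
\item[(1)] Are $\val(G_1)$ and $\val(G_2)$ isomorphic as rooted unordered trees?
\item[(2)] Are they isomorphic as unrooted trees?
\item[(3)] Are they bisimilar?
\end{enumerate}
Hardness holds for a fixed terminal alphabet.
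\end{theorem}
The upper bounds are Corollary~\ref{cor:upper} and the lower bounds are
Theorem~\ref{thm:lower}.

\section{Isomorphism of ST-Represented Trees}

\subsection{Unfoldings of Narrow Dags}

A \emph{dag} is an acyclic graph whose nodes are numbers from some set $[N]$. Every
node $u$ has a label and a list of children, possibly with repetitions, and
unfolds into a tree $\unf(u)$. The \emph{height} of $u$ is the height of
$\unf(u)$. The \emph{head} of an edge is the child to which it leads. A set of
edges has \emph{width} at most $w$ if, for every $i$, those of its edges that have
exactly one endpoint in $[i]$ have at most $w$ distinct heads. The width of a dag
is the width of its edge set.

\begin{lemma}\label{lem:narrow}
Let $D$ be a dag with nodes in $[N]$ whose width and out-degree are at most $w$.
Assume that in space $s\ge\log N$ one can recognize the nodes of $D$ and compute
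the label, the children and the height of a node. Then
$\unf(u)\equiv\unf(v)$ can be decided in space polynomial in $s$ and $w$.
\end{lemma}

\begin{proof}
We work with slightly more general objects. A \emph{fragment} $H$ has a node set
$V\subseteq[N]$, and every node has a label, a rank and a list of at most $w$
children. A child is either a node of smaller rank or a \emph{constant}. In the
unfolding, a node is labelled by the pair of its label and its rank, and a
constant is a leaf labelled by itself. We write $x\equiv_H y$ if $x$ and $y$ have
equivalent unfoldings. For $Z\subseteq V$ we call $H$ \emph{$Z$-narrow} if the
edges with head in $V\setminus Z$ have width at most $w$. With heights as ranks,
$D$ is an $\emptyset$-narrow fragment. Adding heights to the labels does not change
which of its nodes are equivalent.

Let $H$ be $Z$-narrow with $|V|\ge3$. Split $V$ into three consecutive parts whose
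sizes differ by at most one. A \emph{region} is a union of two parts. Any two
nodes lie in a common region. Let $B$ consist of $Z$ and the heads of all edges
between different parts. Then $|B|\le|Z|+2w$.

A \emph{guess} is an equivalence relation $\approx$ on a set $R$ with
$B\subseteq R\subseteq V$ and $|R|\le4|B|$, which relates only nodes of equal
rank. For a guess and a region $X$ we define a map $\pi_X$ as follows. It is the
identity on $X$ and on the constants of $H$. For $y\in B\setminus X$, let
$\pi_X(y)$ be the least $x\in X$ with $x\approx y$. If there is no such $x$, let
$\pi_X(y)$ be a new constant, where we use one new constant per $\approx$-class.
The fragment $H_X$ has the node set $X$, with the same labels and ranks as in $H$,
and every child $y$ is replaced by $\pi_X(y)$.

Put $Z_X=\pi_X(B)\cap X$. An edge of $H_X$ with head in $X\setminus Z_X$ has not
been redirected, and its head is not in $Z$. Hence $H_X$ is $Z_X$-narrow, and
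\begin{equation}\label{eq:growth}
|Z_X|\le|Z|+2w,\qquad |X|\le\lceil 2|V|/3\rceil .
\end{equation}

\noindent
\emph{Claim:} We have $u\equiv_H v$ if and only if there is a guess $\approx$ with
the following property. For every region $X$ and every pair
$(x,x')\in{\approx}\cup\{(u,v)\}$ with $x,x'\in X$, we have $x\equiv_{H_X}x'$.

\medskip\noindent
Assume first that such a guess exists. We show by induction on the rank, for all
regions $X$ simultaneously, that $x\equiv_{H_X}x'$ implies $x\equiv_H x'$. Let $x$
and $x'$ have rank $r$. By the induction hypothesis and the property of the guess,
$\approx$-related nodes of rank below $r$ are equivalent in $H$. Take a matching
that witnesses $x\equiv_{H_X}x'$. Let $y$ and $y'$ be children of $x$ and $x'$ in
$H$ at matched positions, so that $\pi_X(y)\equiv_{H_X}\pi_X(y')$. There are three
cases.
\begin{itemize}
\item Both images are the same constant of $H$. Then $y=y'$.
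\item Both images are the same new constant. Then $y\approx y'$, and so
$y\equiv_H y'$.
\item Both images are nodes. Then
$y\equiv_H\pi_X(y)\equiv_H\pi_X(y')\equiv_H y'$, where the middle step is the
induction hypothesis.
\end{itemize}
So the same matching witnesses $x\equiv_H x'$. In particular, $u\equiv_H v$.

Conversely, assume $u\equiv_H v$. We obtain $R$ from $B$ by adding, for every
$y\in B$ and every part that contains a node equivalent to $y$, one such node. Let
$\approx$ be the restriction of $\equiv_H$ to $R$. It suffices to show, by
induction on the rank, that $x\equiv_H x'$ implies $x\equiv_{H_X}x'$ for
$x,x'\in X$. Let $y\equiv_H y'$ be matched children of $x$ and $x'$. If they are
constants, they are equal. If they are nodes whose $\equiv_H$-class meets $X$, then
by the choice of $R$ both $\pi_X(y)$ and $\pi_X(y')$ belong to this class and to
$X$, and the induction hypothesis applies. Otherwise $y,y'\in B\setminus X$ and
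$y\approx y'$, and both are mapped to the same new constant. In all cases
$\pi_X(y)\equiv_{H_X}\pi_X(y')$. This proves the claim.

\medskip
The algorithm tries all guesses and checks the pairs in the claim recursively.
Fragments with at most two nodes are handled directly. By~\eqref{eq:growth}, the
recursion has depth $O(\log N)$ and all sets $Z$ have size $O(w\log N)$. On each
level we store the two split points, the guess, the region, the map $\pi_X$ on $B$,
and the current pair. A new constant is named by the level and the least element
of its class. This takes $O(w\log^2N)$ bits per level. The fragments themselves
are never stored. Membership in the current node set is read off from the split
points and regions. The children of a node are obtained by applying the stored
maps, one after the other, to its children in $D$. Finally, the split points and
the set $B$ are found by scanning through $[N]$.
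\qed
\end{proof}

\subsection{Rooted and Unrooted Trees}

\begin{lemma}\label{lem:dag}
Let $G$ be an ST grammar of size $m$. Then $\val(G)$ is the unfolding of a node in
a dag with at most $m^m$ nodes, whose width and out-degree are at most $m$, and in
which all edges lead to smaller nodes. This node, the number of nodes, and the
label, children and height of any node can be computed in space polynomial in $m$.
\end{lemma}

\begin{proof}
We evaluate $G$ by call-by-value, where a value is a node number together with its
height. To evaluate $\sigma(t_1,\dots,t_r)$ for a terminal $\sigma$, we evaluate
the $t_i$ and create a node with these children and the next unused number. To
evaluate $F\,t_1\cdots t_r$ for a nonterminal $F$, we evaluate the $t_i$, bind the
parameters of $F$ to the results, and evaluate the right-hand side of $F$.

No rule is active twice at the same time. Hence at most $m^m$ nodes are created,
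and at any moment it suffices to store one value for each occurrence of a subterm
in $G$. Consider an edge from a node larger than $i$ to a node in $[i]$. Its head
is among the at most $m$ values that are stored right after the creation of node
$i$. So the width is at most $m$. The evaluation runs in polynomial space if we
discard the nodes it outputs, and we answer each query by running it again.
\qed
\end{proof}

\begin{theorem}\label{thm:st}
For ST grammars, the three questions from Theorem~\ref{thm:main} are in \PSPACE.
\end{theorem}

\begin{proof}
For (1) and (3), place the two dags from Lemma~\ref{lem:dag} one after the other
and apply Lemma~\ref{lem:narrow}.

For (2), recall that a \emph{center} of a tree is a node that minimizes the maximal
distance to other nodes. Let $p_0,\dots,p_h$ be a longest path that starts in the
root. Every center lies on this path. Indeed, let $v$ be a node off the path, which
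belongs to the subtree $s$ of a child of $p_i$. Every node outside of $s$ is closer
to $p_i$ than to $v$. Every node of $s$ has distance at most $h-i$ from $p_i$,
which is less than the distance between $v$ and $p_h$. So $v$ is not a center.
Isomorphisms map centers to centers. Hence two trees are isomorphic as unrooted
trees if and only if they become isomorphic after each is re-rooted at some node
of such a path. In polynomial space we can try all pairs of these nodes.

It remains to provide narrow dags for the re-rooted trees. In the dag from
Lemma~\ref{lem:dag}, let $p_0>p_1>\dots>p_h$ be the path that starts in the node
for $\val(G)$ and always continues with the first child of maximal height. To
re-root at $p_j$, add nodes $q_0,\dots,q_j$. The node $q_i$ has the label and the
children of $p_i$, with two changes: one occurrence of $p_{i+1}$ is removed if
$i<j$, and the child $q_{i-1}$ is added if $i>0$. Then $\unf(q_j)$ is the re-rooted
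tree. Give an old node $x$ the number $2x$, and give $q_i$ the number $2p_i+1$.

A cut is crossed by at most one edge between new nodes. If an edge from $q_i$ to an
old node crosses the cut, then either the corresponding edge from $p_i$ crosses it
too, or the cut separates $p_i$ from $q_i$. The latter happens for at most one $i$.
So the width is at most $2m+1$. The children and heights of the new nodes are
computed in polynomial space by walking along the path, and
Lemma~\ref{lem:narrow} applies.
\qed
\end{proof}

\section{Lowering the Order of a Grammar}

We remove one order at a time, as in the classical normalization procedure for the
typed $\lambda$-calculus (see, e.g.,~\cite{Ter12}). Arguments are given names
rather than copied, so that each step costs a single exponential.

\begin{lemma}\label{lem:lower}
Let $k\ge2$. From a grammar of order $k$ and size $m$ one can compute in time
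$2^{m^{O(1)}}$ a grammar of order $k-1$ that produces the same tree.
\end{lemma}

\begin{proof}
Call a variable \emph{high} if its type has order $k-1$, and \emph{low} if its type
has smaller order. Every variable of the grammar is high or low. We define a
procedure $T(t,\Gamma,\eta)$ that creates new rules and returns a term. Here
\begin{itemize}
\item $t$ is a subterm of a right-hand side, and its type has order at most $k-1$,
\item $\Gamma$ is a list of low variables that includes those of $t$, and
\item $\eta$ maps every high variable of $t$ to a term of the same type, which
consists of a new nonterminal applied to variables from $\Gamma$.
\end{itemize}
The result is a term over terminals, new nonterminals and $\Gamma$. It will be
$\beta\eta$-equal to the result of applying the substitution $\eta$ to $t$.

Write $t=h\,t_1\cdots t_j$ with a single symbol $h$. The types of the $t_i$ have
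order at most $k-1$, so we can compute $t_i'=T(t_i,\Gamma,\eta)$. If $h$ is a
terminal or a low variable, we return $h\,t_1'\cdots t_j'$. If $h$ is a high
variable, we return $\eta(h)\,t_1'\cdots t_j'$.

Now let $h$ be a nonterminal with the rule $h\,x_1\cdots x_a\to s$, whose variables
we rename apart from $\Gamma$. Since the type of $t$ has order at most $k-1$, the
variables $x_{j+1},\dots,x_a$ are low. For every high $x_i$ we create a new
nonterminal $N_i$ with the rule
\[
N_i\,\Gamma\,\bar z\to t_i'\,\bar z ,
\]
where $\bar z$ is a list of fresh variables that gives both sides the type $o$.
These variables are low. Let $\bar y$ be the list of low variables among
$x_1,\dots,x_a$, and let $\eta'$ map every high $x_i$ to $N_i\,\Gamma$. We create a
new nonterminal $N$ with the rule
\[
N\,\Gamma\,\bar y\to T(s,\Gamma\bar y,\eta').
\]
We return $N\,\Gamma$ applied to those $t_i'$ with $i\le j$ for which $x_i$ is low.

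The claimed $\beta\eta$-equality follows by induction over the calls. A new rule
mentions only nonterminals whose rules were completed before it, so the new rules
are acyclic. New nonterminals have only low parameters, and hence order at most
$k-1$. The new start rule is obtained by applying $T$ to $F_1$, with empty $\Gamma$
and $\eta$.

A chain of nested calls enters every rule and visits every subterm occurrence at
most once. Hence it has length $O(m)$, and $|\Gamma|\le m$ throughout. Each call
makes at most $m+1$ further calls. So there are $2^{O(m\log m)}$ calls, and each of
them contributes rules and types of polynomial size.
\qed
\end{proof}
After $k-1$ applications of Lemma~\ref{lem:lower} we have an ST grammar of size
$\exp_{k-1}(m^{O(1)})$. With Theorem~\ref{thm:st} we get:

\begin{corollary}\label{cor:upper}
For every $k\ge1$, the three questions from Theorem~\ref{thm:main} are in
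$(k-1)$-\EXPSPACE.
\end{corollary}

\section{Hardness for Every Order}\label{sec:hard}

\subsection{Predicates as Pairs of Terms}

We use a binary terminal $f$, unary terminals $a,b,g$, and constants $e,0,1$. The
tree $g^n(e)$ is the \emph{numeral} for $n$. Two numerals are equivalent only if
they are equal. We write $\langle s,t\rangle$ for $f(a(s),b(t))$. Then
$\langle s,t\rangle\equiv\langle s',t'\rangle$ holds exactly if $s\equiv s'$ and
$t\equiv t'$.

A pair $s=(s^0,s^1)$ of trees is \emph{true} if $s^0\equiv s^1$. We also write it
as $[s^0=s^1]$. The gadgets from~\cite{JKMT03} are
\begin{align*}
s\wedge t&=\bigl(\langle s^0,t^0\rangle,\ \langle s^1,t^1\rangle\bigr),\\
s\vee t&=\bigl(f(\langle s^0,t^0\rangle,\langle s^1,t^1\rangle),\
               f(\langle s^0,t^1\rangle,\langle s^1,t^0\rangle)\bigr).
\end{align*}
Clearly $s\wedge t$ is true exactly if $s$ and $t$ are true. If $s$ or $t$ is true,
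then the children of the two roots in $s\vee t$ can be matched bijectively.
Conversely, if $s\vee t$ is true, then $\langle s^0,t^0\rangle$ is equivalent to
$\langle s^0,t^1\rangle$ or to $\langle s^1,t^0\rangle$, so $t$ or $s$ is true. The
empty disjunction is $[0=1]$.

A \emph{predicate} of arity $r$ is a pair $P=(P^0,P^1)$ of terms of type
$o^r\to o$, and $P(\bar x)$ denotes the pair $(P^0\bar x,P^1\bar x)$. An equation
that defines $P(\bar x)$ from other predicates by $\wedge$, $\vee$ and
$[\,\cdot=\cdot\,]$ stands for two grammar rules, one per component. Each of our
equations contains only a bounded number of connectives, so the copying in $\vee$
costs only a constant factor.

\begin{lemma}[cf.~\cite{LMP15}]\label{lem:qbf}
Deciding $\val(G_1)\equiv\val(G_2)$ for ST grammars is \PSPACE-hard. This holds
even if all arguments of nonterminals are variables or the constants $0$ and $1$,
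and no other constants occur.
\end{lemma}

\begin{proof}
We recall the reduction, with a modified base case.\footnote{The first arXiv
version of~\cite{LMP15} encodes the literal $z$ by $f(z,1)$ and $f(1,z)$. As
unordered trees, these are isomorphic for both values of $z$.}
Take a closed quantified Boolean formula over $\bar z=z_1,\dots,z_n$ in which only
variables are negated. Define a predicate $P_\psi(\bar z)$ for every subformula
$\psi$. For the literals $z_i$ and $\neg z_i$ take $[z_i=1]$ and $[z_i=0]$. For
conjunctions and disjunctions use the gadgets. For $\forall z_i\,\psi$ and
$\exists z_i\,\psi$ take the conjunction and the disjunction, respectively, of the
two instances of $P_\psi(\bar z)$ in which $z_i$ is replaced by $0$ and by $1$. The
formula holds if and only if its predicate is true on $(0,\dots,0)$.
\qed
\end{proof}

\subsection{Iterating an Operator}

Let $\tau_1=(\tau_{1,1},\dots,\tau_{1,c})$ be a tuple of types of order $1$. We
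define further $c$-tuples of types by
\[
\tau_{j+1,i}\;=\;\tau_{j,1}\to\dots\to\tau_{j,c}\to\tau_{j,i}.
\]
All components of $\tau_j$ have order $j$. A tuple $\Phi$ of terms of type
$\tau_{j+1}$ acts on a tuple $X$ of type $\tau_j$ by
$\Phi\cdot X=(\Phi_i\,X_1\cdots X_c)_{i\in[c]}$. The result has type $\tau_j$
again, so the $m$-fold iterate $\Phi^m$ of this action is defined. Tuples of type
$\tau_2$ are called \emph{operators}.

\begin{lemma}\label{lem:iterate}
Fix $k\ge2$ and $\tau_1$. Let $\Phi$ be an operator whose components are
nonterminals, let $n\ge1$, and let $L=\exp_{k-1}(n)$. With $O(n)$ additional rules
of constant size and order at most $k$, one can define an operator $\Phi^*$ that
acts as $\Phi^L$.
\end{lemma}

\begin{proof}
An equation between tuples stands for $c$ rules, in which both sides are applied to
fresh variables until they have type $o$. Let $W_2=\Phi$. For $3\le j\le k$, define
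a tuple $W_j$ of nonterminals of type $\tau_j$ by
$(W_j\cdot Y)\cdot X=Y\cdot(Y\cdot X)$. Then $W_j^m\cdot Y$ acts as $Y^{2^m}$. Let
$D_0=W_k$, and define $D_1,\dots,D_n$ of type $\tau_k$ by
$D_{i+1}\cdot X=D_i\cdot(D_i\cdot X)$. Then $D_n$ acts as $W_k^{2^n}$. By downward
induction on $j=k,\dots,2$, the tuple
\[
(\cdots((D_n\cdot W_{k-1})\cdot W_{k-2})\cdots)\cdot W_j
\]
acts as the $\exp_{k-j+1}(n)$-fold iterate of $W_j$ (for $j=k$ the tuple is $D_n$).
For $j=2$ we obtain $\Phi^*$. Its size is constant because $k$ and $c$ are fixed.
\qed
\end{proof}

\subsection{Simulating a Turing Machine}

\begin{theorem}\label{thm:lower}
For every $k\ge1$, the three questions from Theorem~\ref{thm:main} are
$(k-1)$-\EXPSPACE-hard.
\end{theorem}

\begin{proof}
Question (1) reduces to (2) by putting a fresh unary symbol on top of both trees.
By Lemma~\ref{lem:qbf}, it remains to treat $\equiv$ for $k\ge2$.

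Fix a deterministic one-tape machine that decides a language in $(k-1)$-\EXPSPACE.
Given an input $w$, choose $n$ polynomial in $|w|$ such that, with
$L=\exp_{k-1}(n)$, the machine uses fewer than $L$ cells and reaches its decision
within $2^L$ steps. We assume that it accepts by erasing the tape, returning to the
first cell, and repeating one fixed configuration forever.

Identify the tape symbols and the pairs of a state and a tape symbol with the
digits $0,\dots,\beta-1$, where the blank is $0$. A configuration on $L$ cells is
then a number below $\beta^L$ whose least significant digit is the first cell. The
initial configuration $I$ and the accepting configuration $A$ have at most $|w|+1$
significant digits. There is a fixed finite automaton that reads two words of equal
length in parallel, least significant digit first, and accepts exactly if the first
is a configuration and the second is its successor. Let $Q$ be its state set and
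$q_0$ its initial state.

We define three operators, each of constant size, and apply
Lemma~\ref{lem:iterate} to each of them. All arguments of predicates will be
numerals, which we identify with numbers.

\medskip\noindent
\emph{Step 1: the successor relation.}
The first operator acts on a tuple that consists of a $4$-ary predicate $P_q$ for
every $q\in Q$ and a function $d$ of type $o\to o$. It returns the tuple given by
\[
P'_{q'}(x,y,u,v)=\bigvee_{q\xrightarrow{(i,i')}q'}
   P_q\bigl(x,y,d^{\,i}(u),d^{\,i'}(v)\bigr),
\qquad d'(z)=d^{\,\beta}(z),
\]
where the disjunction ranges over the transitions into $q'$. We start with $d=g$
and $P_{q_0}(x,y,u,v)=[x=u]\wedge[y=v]$, and with $P_q$ false for $q\ne q_0$. By
induction, the following holds after $j$ iterations. The function $d$ adds
$\beta^j$. Moreover, $P_q(x,y,u,v)$ is true exactly if $x=u+\xi$ and $y=v+\zeta$
for two $j$-digit numbers $\xi,\zeta$ (leading zeros allowed) that lead the
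automaton from $q_0$ to $q$. Using the predicates obtained after $L$ iterations, we
define
\[
S(x,y)=\bigvee_{q\text{ final}}P_q(x,y,e,e).
\]
Then $S(x,y)$ is true exactly if $x$ is a configuration on $L$ cells with successor
$y$.

\medskip\noindent
\emph{Step 2: existential quantification.}
The second operator acts on a ternary predicate $P$ and a function $d$. It returns
\[
P'(x,y,z)=\bigvee_{i<\beta}P\bigl(x,y,d^{\,i}(z)\bigr),
\qquad d'(z)=d^{\,\beta}(z).
\]
After $j$ iterations on $(P,g)$, the predicate is true on $(x,y,z)$ exactly if
$P(x,y,z+\xi)$ is true for some $\xi<\beta^j$. We apply the $L$-fold iterate to
$(P,g)$, where $P^0$ and $P^1$ are variables, and evaluate the resulting predicate
on $(x,y,e)$. This defines two nonterminals $E^0,E^1$ of order $2$. For every
ternary predicate $P$, the binary predicate $E(P)=(E^0P^0P^1,E^1P^0P^1)$ is true on
$(x,y)$ exactly if $P(x,y,z)$ is true for some $z<\beta^L$.

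\medskip\noindent
\emph{Step 3: squaring.}
Define two more nonterminals of order $2$, which take a binary predicate $R$, by
\[
C(R)(x,y,z)=R(x,z)\wedge R(z,y).
\]
The third operator maps $R$ to $E(C(R))$. After $j$ iterations on $S$, we obtain a
predicate $R_j$ that is true on $(x,y)$ exactly if configuration $x$ leads to
configuration $y$ in $2^j$ steps.

\medskip
The machine accepts $w$ if and only if $R_L(I,A)$ is true. The numerals for $I$ and
$A$ are defined by $O(|w|)$ rules of order $1$, using nonterminals for the
functions $g^{2^i}$. The two components of $R_L(I,A)$ are the right-hand sides of
the start rules of $G_1$ and $G_2$. Both grammars have order $k$ and size
$O(n+|w|)$, and they can be written down in polynomial time.
\qed
\end{proof}
The construction does not depend on the choice of $\equiv$. It produces isomorphic
trees for accepted inputs and non-bisimilar trees for rejected inputs. Hence the
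lower bound holds for every relation between isomorphism and bisimilarity.

\section{Isomorphism of Hierarchically Defined Graphs}

A \emph{hierarchical definition} is a list of \emph{cells}. A cell is an undirected
graph whose nodes are divided into \emph{pins} and \emph{inner nodes}, together
with a list of \emph{references}. A reference names a later cell and maps the pins
of that cell to nodes of the present cell. The first cell has no pins. To expand a
reference, we add a fresh copy of the named cell and identify its pins with their
images. We expand all references recursively, starting from the first cell, and
discard loops and repeated edges. The resulting graph is the \emph{value} of the
definition. The definition is \emph{repetition-free} if all pin maps are injective,
as in~\cite{LW92}.

In hardness proofs we may give inner nodes labels from $\{1,2,\dots\}$, written in
unary. To remove them, attach $i+1$ new leaves to every node with label $i$. The
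old nodes are then the nodes of degree at least two, and a label is recovered by
counting adjacent leaves. So this step preserves isomorphism and non-isomorphism.

\begin{theorem}\label{thm:hier}
Isomorphism of graphs given by hierarchical definitions is \PSPACE-complete.
\end{theorem}

\begin{proof}
The value of a definition of size $m$ has $2^{O(m\log m)}$ nodes. A node is named
by a sequence of references followed by an inner node, and adjacency can be tested
in polynomial space by going through all copies of cells. These copies are the bags
of a tree decomposition, so the treewidth is less than $m$.

Grohe and Verbitsky~\cite[Theorem~6.1]{GV06} proved that a graph with $N$ nodes and
treewidth $w$ is distinguished from every non-isomorphic graph by a sentence of
first-order logic with counting quantifiers, whose quantifier depth is less than
$2(w+1)\log_2N+8w+9$. So it suffices to test whether the two graphs agree on all
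such sentences up to a polynomial depth $q$. Two tuples of nodes, each from one of
the graphs, agree up to depth $0$ if they satisfy the same equalities and
adjacencies. They agree up to depth $i+1$ if, in addition, every class of the
depth-$i$ agreement relation contains equally many one-node extensions of both
tuples. To test this, we go through all extensions of either tuple as class
representatives and count recursively. The recursion starts with the two empty
tuples, has depth $q$, and needs polynomial space per level.

For hardness, take the grammars from Lemma~\ref{lem:qbf}. We turn each rule with
parameters $z_1,\dots,z_n$ into a cell with pins $r,p_0,p_1,z_1,\dots,z_n$. Every
position of the right-hand side that is not part of a call of a nonterminal becomes
an inner node. It is joined to its parent, where the parent of the root is $r$.
Inner positions keep their labels. A leaf $0$, $1$ or $z_i$ gets a common leaf label
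and is joined to $p_0$, $p_1$ or $z_i$, respectively. A call becomes a reference.
It maps $r$ to the parent of the call, fixes $p_0$ and $p_1$, and maps each $z_i$ to
the pin that represents the $i$-th argument. The first cell creates $r,p_0,p_1$ as
inner nodes with three unique labels.

The value consists of the tree of the grammar and these three nodes. The first
marks the root, and the other two record the labels of the leaves. So the two
graphs are isomorphic if and only if the two trees are.
\qed
\end{proof}
This reduction assigns a truth value to $z_i$ by identifying two pins. For
repetition-free definitions we need another source of hardness.

The class \CeqP~\cite{Wag86} has the following complete problem: given two 3-CNF
formulas $\varphi$ and $\psi$, decide whether their numbers $\#\varphi$ and
$\#\psi$ of satisfying assignments are equal. By adding variables with forced values
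and by repeating clauses, we may assume that both formulas have $n$ variables and
$m$ clauses. The next proof expresses $\#\varphi$ in a group ring, much as counting
functions are expressed by amplitudes of quantum circuits~\cite{FGHP99}.

\begin{theorem}\label{thm:ceq}
Isomorphism of graphs given by repetition-free hierarchical definitions is
\CeqP-hard.
\end{theorem}

\begin{proof}
Consider the permutations $X=(1\,3)(2\,4)$, $Z=(3\,4)$ and $c=(1\,2)(3\,4)$ of
$[4]$. They are involutions, $c$ commutes with $X$ and $Z$, and $ZX=cXZ$. In the
integer group ring, put $u=(1-c)(1+X)$. Since $(1-c)c=-(1-c)$, we have
$Zu=(1-c)(1-X)Z$. Therefore
\begin{equation}\label{eq:u}
u^2=4u\ne0\qquad\text{and}\qquad uZu=0 .
\end{equation}
Let $K=4n$, let $S_K$ be the symmetric group on $[K]$, and let $u_i$ and $Z_i$ be
the copies of $u$ and $Z$ on the $i$-th block of four points. Put
$U=u_1\cdots u_n\in\mathbb{Z}[S_K]$. By~\eqref{eq:u}, $U^2\ne0$, and
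$U\bigl(\prod_{i\in T}Z_i\bigr)U=0$ for every non-empty $T\subseteq[n]$.

Encode truth values by $\pm1$. For a literal $\ell$ over the $i$-th variable, choose
the sign in $h_\ell=1\pm z_i$ so that $h_\ell$ is $2$ if $\ell$ is false and $0$ if
$\ell$ is true. The polynomial
\[
p_\varphi=\prod_{(\ell_1\vee\ell_2\vee\ell_3)\in\varphi}
   \bigl(8-h_{\ell_1}h_{\ell_2}h_{\ell_3}\bigr)
\]
has the value $8^m$ on satisfying assignments and $0$ on all others. After reduction
modulo $z_i^2=1$, its constant coefficient is its average over $\{\pm1\}^n$. The
$Z_i$ are commuting involutions, so
\[
\alpha_\varphi:=U\,p_\varphi(Z_1,\dots,Z_n)\,U=8^m2^{-n}\,\#\varphi\cdot U^2 .
\]
Hence $\#\varphi=\#\psi$ if and only if $\alpha_\varphi=\alpha_\psi$.

We turn this equation into an isomorphism question. For
$\gamma=\sum_\pi\gamma_\pi\pi\in\mathbb{N}[S_K]$, let $\mathcal G(\gamma)$ be the
following graph with pins $1,\dots,K$. For every $\pi$ it contains $\gamma_\pi$
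paths $v_1,\dots,v_K$ of fresh inner nodes, where $v_i$ is joined to the pin
$\pi(i)$. The node $v_1$ has label $1$, and the other $v_i$ have label $2$. A
reference to $\mathcal G(\gamma)$ whose pin map is the permutation $\rho$ produces
$\mathcal G(\rho\gamma)$. Several references in one cell add up.

The element $\alpha_\varphi$ is a product $\delta_1\cdots\delta_t$ of $t=2n+m$
factors. Each factor has the form $\delta_j=\delta_j^+-\delta_j^-$, where
$\delta_j^+$ and $\delta_j^-$ are sums of a bounded number of permutations. Put
$\gamma_{t+1}^+=1$, $\gamma_{t+1}^-=0$, and
\[
\gamma_j^+=\delta_j^+\gamma_{j+1}^++\delta_j^-\gamma_{j+1}^-,\qquad
\gamma_j^-=\delta_j^+\gamma_{j+1}^-+\delta_j^-\gamma_{j+1}^+ .
\]
Then $\gamma_j^+-\gamma_j^-=\delta_j\cdots\delta_t$. For $j\le t$, each graph
$\mathcal G(\gamma_j^\pm)$ is defined by one cell with a bounded number of
references, all with bijective pin maps. Write $\gamma_\varphi^\pm$ for
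$\gamma_1^\pm$, and define $\gamma_\psi^\pm$ in the same way. Now
$\alpha_\varphi=\alpha_\psi$ is equivalent to
\begin{equation}\label{eq:multisets}
\gamma_\varphi^++\gamma_\psi^-=\gamma_\psi^++\gamma_\varphi^- .
\end{equation}
For each side of~\eqref{eq:multisets}, we add a first cell that has two references
and creates the $K$ pins as inner nodes with the labels $3,\dots,K+2$. An
isomorphism between the two values must fix these $K$ nodes. The remaining nodes
form disjoint paths with marked first nodes, and a path determines its permutation.
So the values are isomorphic if and only if~\eqref{eq:multisets} holds.
\qed
\end{proof}
The polynomial hierarchy is contained in $\mathsf{BP}\cdot\CeqP$~\cite{TO92}. Hence,
unless it collapses, it does not contain the problem from Theorem~\ref{thm:ceq}. In
particular, that problem then does not reduce to ordinary graph isomorphism.

\section{Open Problems}

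We have not determined the exact complexity of isomorphism for repetition-free
hierarchical definitions. Theorems~\ref{thm:hier} and~\ref{thm:ceq} leave a gap
between \CeqP{} and \PSPACE, and we conjecture that the problem belongs to the
counting hierarchy. Both hardness proofs use nodes of exponential degree. It would
be interesting to know whether Luks's polynomial time algorithm for graphs of
bounded degree~\cite{Luk82} extends to hierarchical definitions.

The lower bounds in Section~\ref{sec:hard} depend on the freedom to swap the
children of a node. They say nothing about equality of \emph{ordered} trees, and we
do not know whether this problem can be solved in polynomial time for ST grammars.

\end{document}
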